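# A Sharp Limit on the Dilaton Dilution of Neutralino Dark Matter and Its Test at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract**

In supercritical string cosmology a rolling dilaton is expected to dilute the neutralino relic density by a factor of order ten, and the LHC has been proposed as a means of measuring the dilution factor $R$. So far $R$ has been computed for individual dilaton histories. We bound it over all histories, using the full Boltzmann equation. Suppose that the dilaton rescales all masses by a factor $B$, with $B=1$ today and $B\ge B_-$ at all times, and that its energy density is non-negative. Then a relic that freezes out of a radiation bath has $R>B_-/2$ for $s$-wave and $R>B_-/3$ for $p$-wave annihilation, whatever the dilaton potential and initial conditions. These constants cannot be improved. We also obtain the asymptotically optimal bound when the cross section scales as a general power of $B$. A universally coupled dilaton that decreases with time therefore cannot produce a tenfold dilution, and a collider determination of the standard relic density becomes a limit on the past of the dilaton.

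## 1 Introduction

The Planck data fix the dark matter density at $\Omega h^2=0.120\pm0.001$ [1]. In much of the parameter space of minimal supergravity (mSUGRA), standard freeze-out leaves far more neutralinos than this.

Supercritical string cosmology (SSC) offers a way to recover these regions. Lahanas, Mavromatos and Nanopoulos [2, 3] include a time dependent dilaton $\phi$ in the Boltzmann equation,

$$\dot n+3Hn-\dot\phi\,n=-\langle\sigma v\rangle\,(n^2-n_{\rm eq}^2).\tag{1}$$

With $\phi=0$ today and $\phi=\phi_f$ at freeze-out, they find

$$\Omega h^2=R\,(\Omega h^2)_0,\qquad R\propto e^{-\phi_f},\tag{2}$$

where $(\Omega h^2)_0$ is the standard result. Their cosmological solution gives $R\simeq0.1$.

Dutta et al. [4] showed how to reconstruct the mSUGRA parameters at the LHC in the regions that this opens. They determined the dark matter content to 18% in ditau final states and to 150% in Higgs final states, with the aim of measuring $R$ and so testing the dilaton. The step from collider data to dark matter content rests on Eq. (2), evaluated for one dilaton history.

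Later work has also proceeded one history at a time. Lahanas and Spanos [5] found dilutions of about 50 for exponential potentials, and Eq. (1) was analyzed asymptotically in Ref. [6]. Freeze-out with a varying mass was studied in Ref. [7], and freeze-out in particular conformal and disformal scalar-tensor theories in Refs. [8, 9, 10].

The closest general statement known to us is due to Catena et al. [11]. They argued that a single matter sector attracted to general relativity expands faster in the past, which would give $R\ge1$, and they obtained dilution by adding a second sector. As they point out, the argument neglects the velocity of the scalar field.

In this paper we find the smallest $R$ over all histories. We keep the dilaton in the collision term, allow it any velocity, and make no sudden freeze-out approximation. The frame transformations are standard [8, 11]. The new results are the bounds and their optimality.

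Section 2 describes the space of dilaton histories. Section 3 derives the bounds and constructs histories that approach them. Section 4 applies them to the LHC measurements, and Section 5 gives our conclusions.

## 2 Parameter Space

We work in a flat universe with Einstein frame metric $g_{\mu\nu}$, scale factor $a$ and expansion rate $H$. The neutralinos and the plasma couple to the metric $B^2g_{\mu\nu}$, where $B=e^\phi$. All their masses are therefore proportional to $B$ in Planck units. We call this *universal coupling*.

The scale factor felt by matter is

$$z=Ba .$$

The plasma entropy is conserved. In the matter frame, its temperature $T$, entropy density $s$ and energy density $\rho$ are thus the same functions of $z$ as in standard cosmology. So are $\langle\sigma v\rangle$ and the equilibrium yield $Y_{\rm eq}$. As usual, we assume kinetic equilibrium.

The Friedmann equation is

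$$3M_P^2H^2=B^4\rho(z)+\rho_X ,\tag{3}$$

where $\rho_X$ collects everything else: the dilaton, other fields and any off-critical terms. Define $H_s(z)=(\rho/3M_P^2)^{1/2}$ and $u=B^2H_s/H$. If $\rho_X\ge0$, then $0<u\le1$ and $a$ is a good time variable. Proper time in the matter frame obeys

$$d\tilde t=B\,dt=\frac{u\,da}{zH_s(z)} .\tag{4}$$

The yield obeys $dY/d\tilde t=-s\langle\sigma v\rangle(Y^2-Y_{\rm eq}^2)$. We set $U=1/Y$ and $E=1/Y_{\rm eq}$. To allow for dilaton dependent couplings, we also multiply the cross section by $B^{2-q}$. This gives

$$\frac{dU}{da}=u\,B^{2-q}\,\gamma(z)\left[1-\frac{U^2}{E(z)^2}\right],\qquad \gamma(z)=\frac{s\langle\sigma v\rangle}{zH_s}.\tag{5}$$

The Einstein frame cross section at fixed $m_\chi/T$ then scales as $B^{-q}$. Universal coupling has $q=2$ by dimensional analysis. A cross section that is unaffected by the dilaton, as assumed in Ref. [5], has $q=0$.

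Standard cosmology is the case $B=u=1$, and we call its solution $U_s$. Since $B=1$ today,

$$R=U_s(\infty)/U(\infty).$$

Equation (5) also covers a disformal metric $B^2g_{\mu\nu}+D\,\partial_\mu\phi\,\partial_\nu\phi$ with $D\ge0$, in signature $(-+++)$. Let $\Gamma=(1-D\dot\phi^2/B^2)^{-1/2}\ge1$. Then $d\tilde t=B\,dt/\Gamma$, and the plasma term in Eq. (3) becomes $\Gamma B^4\rho$ [10]. Equation (4) therefore holds with $u\le\Gamma^{-3/2}\le1$.

To compare with Eq. (1), let $N$ be the Einstein frame number density and let $n=BN$. This $n$ is the energy density divided by the present mass. It obeys

$$\dot n+3Hn-\dot\phi\,n=-B^{-1}\langle\sigma v\rangle_{\rm E}\,(n^2-n_{\rm eq}^2),\tag{6}$$

where $\langle\sigma v\rangle_{\rm E}$ is the Einstein frame cross section and $n_{\rm eq}$ is evaluated with the mass $Bm_\chi$. The left side is that of Eq. (1), and it reproduces the SSC continuity equation for matter [3]. In this form the term $\dot\phi n$ describes a change of mass. The same change then enters the right side, which Eq. (1) leaves unmodified.

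We now specify the particle physics. Let $z_1$ be the standard freeze-out point, where $n_{\rm eq}\langle\sigma v\rangle/H_s=z\gamma/E$ equals a number $L$. We measure $a$ and $z$ in units of $z_1$, $\gamma$ in units of $\gamma(z_1)$, and $U$ and $E$ in units of $z_1\gamma(z_1)$. Equation (5) keeps its form, with $\gamma(1)=1$ and $E(1)=1/L$. We assume the following.

- **(A)** On $z\ge1$ the function $\gamma$ is integrable and $\max(0,2-q)\le-d\ln\gamma/d\ln z\le p$, where $2\le p\le8$.
- **(B)** $L\ge10$, and $E\le1/L$ for $z\le1$. The slope $d\ln E/d\ln z$ is at least $L$ for $z\ge1$, and at most $3L/2$ for $1\le z\le e^{1.2/L}$.
- **(C)** The relic is thermal, in the sense that $U\le1/L$ at some time.

Condition (C) holds if the neutralinos were ever in chemical equilibrium above the standard freeze-out temperature. The standard solution is taken to start in this way.

Condition (B) describes ordinary cold freeze-out. For a constant number of degrees of freedom $g_*$, one has $E\propto x^{-3/2}e^x$ with $x=m_\chi/T\propto z$. Then (B) holds with $L=x(z_1)-3/2\simeq20$.

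For (A), let $w$ and $c_s$ be the equation of state and sound speed of the plasma, and take $\langle\sigma v\rangle\propto T^\ell$. Using $s\propto z^{-3}$, $d\ln\rho/d\ln z=-3(1+w)$ and $d\ln T/d\ln z=-3c_s^2$, we find

$$-\frac{d\ln\gamma}{d\ln z}=2+\frac{1-3w}{2}+3\ell c_s^2 .\tag{7}$$

Thus $p=2$ for an $s$-wave and $p=3$ for a $p$-wave when $g_*$ is constant. The value $p=7/2$ covers any positive sum of the two waves in any plasma with $0\le w,c_s^2\le1/3$.

Define $G(z)=\int_z^\infty\gamma(y)\,dy$ and $G_1=G(1)$. By (A), $\gamma(y)\ge\gamma(z)(z/y)^p$ for $y\ge z\ge1$. Together with (B), this gives

$$z^{-p}\le\gamma(z)\le1,\qquad z\gamma(z)\le(p-1)G(z),\qquad E(z)\ge z^L/L\qquad(z\ge1).\tag{8}$$

A *history* is any pair of functions $B(a)$ and $u(a)>0$ with $B_-\le B\le B_+$, where $0<B_-\le1\le B_+\le\infty$. We do not require $B$ or $z$ to be monotonic. Every potential, coupling function and initial condition with $\rho_X\ge0$ gives a history with $u\le1$.

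## 3 Dilution of the Relic Density

Define

$$K=B_-^{\,1-q}+(p-1)\int_{B_-}^{B_+}B^{-q}\,dB,\qquad \epsilon=\frac{p-1}{L}.\tag{9}$$

Under (A), (B) and (C) we prove three results.

- **I. General coupling.** Every history with $u\le1$ has
$$R\ \ge\ \frac{1-0.35\,\epsilon}{K+\epsilon}.\tag{10}$$

- **II. Universal coupling.** Let $q=2$ and $u\le\kappa$, with $\kappa\ge1$. Every history has
$$R\ >\ \frac{B_-}{\kappa\,p}.\tag{11}$$
The case $\rho_X\ge0$ is $\kappa=1$. A larger $\kappa$ allows for negative energy, or for any other bounded enhancement of the rate.

- **III. Optimality.** For constant $g_*$ and $\gamma=z^{-p}$, the infimum of $R$ over histories with $u\le1$ tends to $1/K$ as $L\to\infty$. For $q=2$ and $B_+=\infty$ this limit is $B_-/p$.

### 3.1 Standard Freeze-out

We first show that

$$G_1-\frac{0.35}{L}\ \le\ U_s(\infty)\ \le\ G_1+\frac1L .\tag{12}$$

While $z\le1$, the right side of Eq. (5) is non-positive whenever $U_s\ge1/L$. Hence $U_s(1)\le1/L$, and the upper bound follows from $dU_s/dz\le\gamma$.

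For the lower bound, let $W$ solve the standard equation with $W(1)=0$. Solutions do not cross, so $W\le U_s$. Also $0\le W\le z-1$, because $\gamma\le1$. By Eq. (8),

$$G_1-W(\infty)=\int_1^\infty\frac{\gamma W^2}{E^2}\,dz\le L^2\int_1^\infty\frac{(z-1)^2}{z^{2L}}\,dz=\frac{2L^2}{(2L-1)(2L-2)(2L-3)} .$$

The last expression multiplied by $L$ is a decreasing function of $L$. At $L=10$ it equals $2000/5814<0.35$, which proves Eq. (12).

### 3.2 General Coupling

When $U>1/L$, the right side of Eq. (5) can be positive only if $z>1$. Therefore $\max(U,1/L)$ grows at a rate no larger than

$$r(a)=\sup\left\{B^{2-q}\gamma(Ba):\ B_-\le B\le B_+,\ Ba\ge1\right\},$$

with $r=0$ if the set is empty.

By (A), $B^{2-q}\gamma(Ba)$ does not increase with $B$ on this set. The supremum is thus reached at the smallest allowed $B$:

$$r(a)=\begin{cases}0,&a<1/B_+,\\ a^{q-2},&1/B_+\le a\le1/B_-,\\ B_-^{2-q}\,\gamma(B_-a),&a>1/B_-.\end{cases}$$

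We integrate from the time supplied by (C), substituting $B=1/a$ in the middle range. Since $(p-1)G_1\ge1$,

$$U(\infty)\le\frac1L+\int_{B_-}^{B_+}B^{-q}\,dB+B_-^{1-q}G_1\le\frac1L+KG_1 .$$

With Eq. (12) this gives $R\ge(G_1-0.35/L)/(KG_1+1/L)$. The right side increases with $G_1$, and $G_1\ge1/(p-1)$. Equation (10) follows.

### 3.3 Universal Coupling

For $q=2$ we can remove the correction $\epsilon$. Set $V=B_-U/\kappa$ and $\tau=B_-a$. Then $V\le U$ and $z\ge\tau$, so Eq. (5) implies

$$\frac{dV}{d\tau}\le\gamma(z)\,\max\!\left(0,\ 1-\frac{V^2}{E(z)^2}\right).\tag{13}$$

Fix $\zeta>1$. Define $\Phi(V)=\int_0^V f(V')\,dV'$, with the weight

$$f(V)=\begin{cases}0,&V\le E(1),\\ \gamma(\zeta)/\gamma(y),&V=E(y),\ 1<y<\zeta,\\ 1,&V\ge E(\zeta).\end{cases}$$

Note that $0\le f\le1$. We claim that, for almost every $\tau$,

$$\frac{d\Phi}{d\tau}\le\gamma\big(\max(\zeta,\tau)\big).\tag{14}$$

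The left side can be positive only if $V>E(1)$ and $E(z)>V$. There are two such cases.

- If $V=E(y)$ with $1<y<\zeta$, then $z>y$. Hence $f\gamma(z)\le\gamma(\zeta)$. If in addition $\tau>\zeta$, then $f\gamma(z)\le\gamma(z)\le\gamma(\tau)$.
- If $V\ge E(\zeta)$, then $z\ge\max(\zeta,\tau)$, and Eq. (14) follows because $\gamma$ does not increase.

By (C), $\Phi=0$ at some time. Integrating Eq. (14) and using Eq. (8), we find at all later times

$$\Phi\le\zeta\gamma(\zeta)+G(\zeta)\le p\,G(\zeta).$$

Next, (A) gives $1-\gamma(\zeta)/\gamma(y)\le1-(y/\zeta)^p\le p\ln(\zeta/y)$. Therefore

$$V-\Phi\le\frac1L+p\int_1^\zeta\ln\frac{\zeta}{y}\;dE(y)=\frac1L+p\int_1^\zeta\big[E(y)-E(1)\big]\frac{dy}{y}.$$

Adding the last two inequalities,

$$\frac{V(\infty)}{p}\le G(\zeta)+\frac1{pL}+\int_1^\zeta\big[E(y)-E(1)\big]\frac{dy}{y}.\tag{15}$$

Now take $\zeta=e^{1.2/L}$. By (B), $E(y)\le y^{3L/2}/L$ in the range of integration. For $L\ge10$ the integral is at most

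$$\frac1{L^2}\left[\frac{e^{1.8}-1}{1.5}-1.2\right]<\frac{0.22}{L}.$$

From $\gamma\ge y^{-p}$ and $1-e^{-t}\ge t-t^2/2$ we also have

$$G_1-G(\zeta)\ge\frac{1-e^{-1.2(p-1)/L}}{p-1}\ge\frac{1.2-0.072(p-1)}{L}.$$

The function $1/p+0.072(p-1)$ is convex, with values $0.572$ at $p=2$ and $0.629$ at $p=8$. Equations (15) and (12) thus give

$$\frac{V(\infty)}{p}\le G_1+\frac{0.629+0.22-1.2}{L}<G_1-\frac{0.35}{L}\le U_s(\infty).$$

Since $U=\kappa V/B_-$, this is Eq. (11).

### 3.4 Histories That Approach the Bound

Take constant $g_*$, so that

$$\gamma=z^{-p},\qquad E=L^{-1}z^{-3/2}e^{(L+3/2)(z-1)} .$$

Let $B_+$ be finite, fix $\zeta>1$, and choose

$$u=1,\qquad B(a)=\min\big\{B_+,\ \max(B_-,\ \zeta/a)\big\}.\tag{16}$$

In this history the neutralino mass falls in step with the Einstein frame temperature. The ratio $m_\chi/T$ stays just beyond its freeze-out value until $B$ reaches $B_-$.

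For $a\ge\zeta/B_+$ we have $z\ge\zeta$, and hence

$$\frac{dU}{da}\ge B^{2-q}z^{-p}\left[1-\frac{U^2}{E(\zeta)^2}\right].$$

The integral of the prefactor over this range is $J=K\zeta^{1-p}/(p-1)$. Comparison with the solution that starts from $U=0$ gives $U(\infty)\ge E(\zeta)\tanh[J/E(\zeta)]$. By Eq. (12),

$$R\le\frac{1/(p-1)+1/L}{E(\zeta)\,\tanh[J/E(\zeta)]}.\tag{17}$$

As $L\to\infty$ at fixed $\zeta$, we have $E(\zeta)\to\infty$, and the right side tends to $\zeta^{p-1}/K$. Letting $\zeta\to1$ and comparing with Eq. (10) proves result III.

The case $B_+=\infty$ follows by taking finite $B_+$ arbitrarily large. If $B_-<1$, we return $B$ to 1 between late times $a_e$ and $2a_e$. This changes $J$ by $O(a_e^{1-p})$, which can be made arbitrarily small.

These histories are approached by solutions of the field equations. Take a canonical scalar $\psi$ with no potential. A plasma with $w=1/3$ is traceless and exerts no force on it, so $\dot\psi\propto a^{-3}$ and $\psi$ is a monotonic function of $a$. After rounding its corners, we can read Eq. (16) as the definition of a coupling function $B(\psi)$.

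We choose the amplitude of $\dot\psi$ so that $\rho_\chi\ll\rho_\psi\ll\rho_{\rm plasma}$ over the finite range of $a$ in which $B$ varies. This is possible because $\rho_\chi/\rho_{\rm plasma}$ is exponentially small in $L$ there. In the limit, $u\to1$ and the force from the neutralinos vanishes. Afterwards $B=1$ and $\rho_\psi\propto a^{-6}$, so the later cosmology is standard. Optimality is thus over all coupling functions. A particular coupling function may allow less dilution.

The factor $p=\ell+2$ has a simple origin. With $B_-=1$, the ordinary annihilation after freeze-out contributes $G_1$ to $U$. The stage at constant $m_\chi/T$ can add at most $(\ell+1)G_1$. Raising $B_+$ only extends this stage toward $a=0$, where the integral converges.

The bound is also reasonably close at realistic $L$. Take $L=20$, $q=2$, $B_-=1$, $B_+\to\infty$ and $\zeta=1.25$, for which $E(\zeta)=7.73$. Equations (11) and (17) give

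$$\tfrac12\le\inf R<0.67\quad(s\text{-wave}),\qquad \tfrac13\le\inf R<0.58\quad(p\text{-wave}).$$

In particular, a single matter sector with $B\ge1$ can dilute the relic. The effect comes from the scalar velocity omitted in the approximate argument of Ref. [11].

## 4 Determining Model Parameters

A collider determines $(\Omega h^2)_0$. Since the neutralinos cannot exceed the observed dark matter density, $R\le0.120/(\Omega h^2)_0$. The results of Section 3 turn this into limits on the dilaton.

As an example we use the ditau point of Ref. [4], with $m_0=440$ GeV and $m_{1/2}=600$ GeV. The quoted result is $\Omega h^2=0.103\pm0.019$. With $R\simeq0.1$, this corresponds to $(\Omega h^2)_0\simeq1.03\pm0.19$. We assume that the annihilation there is described by a sum of $s$- and $p$-waves. The spectrum itself has since been excluded by direct searches, but the argument applies to any spectrum that satisfies (A) and (B).

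**Universal coupling:** Equation (11) gives

$$B_-<\kappa\,p\;\frac{0.120}{(\Omega h^2)_0}.\tag{18}$$

Dilution in Eq. (2) requires a dilaton that was larger in the past. A dilaton that decreases with time and has non-negative energy has $B_-=\kappa=1$. Table 1 lists the resulting limits.

*Table 1: Limits for every history with $q=2$, $B\ge1$ and $\rho_X\ge0$.*

| Annihilation and plasma | $p$ | $R$ exceeds | $(\Omega h^2)_0$ is below |
|---|---|---|---|
| $s$-wave, constant $g_*$ | 2 | 1/2 | 0.24 |
| $s$- and $p$-waves, constant $g_*$ | 3 | 1/3 | 0.36 |
| $s$- and $p$-waves, varying $g_*$ | 7/2 | 2/7 | 0.42 |

For the ditau point, the last row gives a lower limit on $\Omega h^2$ of $0.29\pm0.05$. This exceeds the observed density by about three times the projected error. Such a measurement would count against all these histories at once.

At the central value, Eq. (18) with $\kappa=1$ requires $B_-<0.41$. The neutralino would have to have been *lighter* in Planck units at some time, which is the opposite of the direction suggested by Eq. (2). The 150% error in the Higgs region of Ref. [4] is too large to give a limit.

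**Dilaton dependent couplings:** For $B_-=1$ and $B_+\to\infty$, Eq. (9) gives

$$K=1+\frac{p-1}{q-1}\quad(q>1),\qquad K=\infty\quad(q\le1).\tag{19}$$

Unlimited dilution with $B\ge1$ is therefore possible exactly when $q\le1$.

For $q=0$ we find $K=1+(p-1)(B_+-1)$. For an $s$-wave this is $K=B_+$, so the exponential law of Eq. (2) reappears as the extreme case. For the ditau point with $p=3$ and $L=20$, Eq. (10) requires $K>8.1$ and hence $B_+>4.5$.

The choice $q=0$ is a strong assumption, because the dimensionless quantity $m_\chi^2\langle\sigma v\rangle$ must then grow as $B^2$. The solution of Ref. [3] has $e^{-\phi_f}\simeq0.015$, for which this growth is a factor of about $4\times10^3$.

**Fixed mass:** One may instead postulate Eq. (1) as a true loss of particles at fixed mass. Results I to III do not apply to that theory, but the same method does. The variable $U=e^\phi/Y$ obeys

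$$\frac{dU}{da}=u\,e^{\phi}\,\gamma(a)\left[1-\frac{e^{-2\phi}U^2}{E(a)^2}\right],$$

where now $u=H_s(a)/H$. Let $\phi\le\Delta\phi$ and $u\le1$. Then $V=e^{-\Delta\phi}U$ satisfies Eq. (13) with $z=\tau=a$.

Start $Y$ and the standard solution in equilibrium at the same nonrelativistic temperature. Since $E$ increases, $U_s\le E$, so $U_s$ satisfies Eq. (13) with equality. Initially $V\le U_s$, and by comparison this remains true. Hence $R\ge e^{-\Delta\phi}$, and the ditau point requires $\Delta\phi>2.1$.

## 5 Conclusions and Discussion

We have replaced the estimate of the dilution factor for one dilaton history by optimal bounds over all histories. For universal coupling and non-negative dilaton energy, $R>B_-/p$, with $p=2$ for $s$-wave and $p=3$ for $p$-wave annihilation at constant $g_*$. The bound holds for conformal couplings and for disformal couplings with $D\ge0$. For a cross section that scales as $B^{-q}$, the largest possible dilution tends to the factor $K$ of Eq. (9).

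For thermal neutralinos obeying our assumptions, the dilutions of 10 to 50 discussed in Refs. [3, 4, 5] therefore need at least one of the following:

- a neutralino that was lighter in Planck units in the past;
- negative energy in the dilaton and off-critical sector;
- larger dimensionless annihilation couplings in the past;
- a true loss of particles or an injection of entropy.

We have not reduced the collider errors of Ref. [4], which would require detector simulation. Our improvement lies in the step from the measured parameters to the dark matter content, which no longer requires a chosen dilaton potential or solution. The analysis assumes kinetic equilibrium, and it does not cover non-thermal production. Narrow resonances and coannihilation can violate condition (A), so it must be checked before the bounds are used in those regions.
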